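\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CT{{\mathcal T}}
\def\CV{{\mathcal V}}
\def\CY{{\mathcal Y}}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\begin{document}

\title[Filters, singular measures, and wavelets]{Filters, singular measures, and wavelets:\\ Mallat's theorem without the low-pass condition}
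\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every quadrature mirror filter has a scaling vector in an abstract direct limit of Hilbert spaces. This vector has been recognized as a function on $\R^d$ only for special filters, such as the low-pass filters and those attached to Cantor sets. We show that it is a function on $\R^d$ for every Dini continuous filter and every expansive integer dilation. It has finitely many components, is square-integrable for measures which are determined by the filter, and has compact support when the filter is a polynomial. These measures satisfy an entropic uncertainty principle, whose extremals we determine in dimension one. We also classify the dyadic polynomial filters: apart from explicit exceptions, each one generates a bounded, compactly supported orthonormal wavelet for a singular measure on the line.
\end{abstract}

\maketitle

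\section*{Introduction}

Suppose that $A$ is an expansive integer matrix with $|\det A|=N$, and that $m$ is a quadrature mirror filter for $A$ with Fourier coefficients $c_k$. The classical route from $m$ to a wavelet basis passes through a solution of the scaling equation
\[
\phi(x)=N^{1/2}\sum_{k\in\Z^d}c_k\phi(Ax-k)
\]
whose integer translates are orthonormal. Mallat's theorem \cite{mal} and its extensions provide such a solution in $L^2(\R^d)$ when $m$ is sufficiently smooth, satisfies Cohen's condition, and is \emph{low-pass}, in the sense that $\sum c_k=N^{1/2}$. Most filters are not low-pass. Dutkay and Jorgensen \cite{dj} discovered that some of the others have natural scaling functions once Lebesgue measure is abandoned: the filter $2^{-1/2}(1+z^2)$ for dilation by $3$ belongs to the characteristic function of the Cantor set, in an $L^2$-space of Hausdorff measure.

There is always a Hilbert space in which the scaling equation can be solved \cite{jor}. Baggett, Larsen, Packer, Raeburn and Ramsay \cite{blprr} construct it as a direct limit, and use its universal property to identify it with concrete spaces of functions. In the frequency domain this works in great generality, and yields an $L^2$-space on a solenoid (see \cite{dut} and \cite[Theorem~6.4]{blprr}). In the time domain, where wavelets have supports and translations move them, it has been carried out for two kinds of filters: those with extreme cycles, which lead to sums of copies of $L^2(\R^d)$ \cite{bdp}, and those whose scaling function is the characteristic function of a self-similar set \cite{dj,dmp,bk}. In each case the space is known in advance, and one then checks that it fits the filter.

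Here we construct the space from the filter. We prove that for every Dini continuous filter the direct limit is a finite sum of spaces $L^2(\R^d,\sigma_i;\C^{r_i})$, on which $\Z^d$ acts by translations and the dilation acts by a weighted change of variable (Theorem~\ref{main}). Each $\sigma_i$ is obtained from an ergodic $A$-invariant measure $\nu_i$ on $\T^d$, just as the measure of Dutkay and Jorgensen is obtained from Cantor measure. The realization is unique subject to a mild localization condition on $\phi$, and the Dini condition cannot be replaced by a weaker modulus of continuity. Mallat's theorem and the Cantor set construction are both special cases.

The summands are indexed by the extreme invariant measures $\mu_i$ of the transfer operator, so a filter pairs a measure $\mu_i$ in the frequency domain with a measure $\nu_i$ in the time domain. We show that their entropies satisfy
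\[
h(\mu_i)+h(\nu_i)\geq\log N,
\]
and that in dimension one equality holds exactly when one of them is carried by a periodic orbit (Theorem~\ref{uncertainty}). A low-pass filter has $\mu_1=\delta_0$, and the inequality then forces $\nu_1$ to be Lebesgue measure. So the classical theory is an extremal case. For polynomial filters and dilation by $2$, we determine all the other cases in which Lebesgue measure appears. Every remaining filter has a scalar-valued, bounded, compactly supported wavelet for a singular measure of full support (Theorem~\ref{dyadic}).

Several of our tools come from earlier work. The link between commutants and harmonic functions, and the use of the Zak transform alongside the transfer operator, appear in \cite{jor,dut,dj}. The equicontinuity argument in \S\ref{sec:decomp} goes back to Keane \cite{kea} and Conze and Raugi \cite{cr}. The convexity argument in \S\ref{sec:id} is modelled on the purification theorem of Maassen and K\"ummerer \cite{mk}, and the idea of bounding a dynamical entropy by an uncertainty inequality is due to Anantharaman and Nonnenmacher \cite{an}. The measures in \S\ref{sec:dyadic} are of the type introduced by Kusuoka \cite{kus}.

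We state the realization theorem in \S\ref{sec:weighted}. In \S\ref{sec:position} we find, inside the direct limit, the operators which will become multiplication by functions on $\R^d$. In \S\ref{sec:decomp} we split the resulting system into irreducible pieces, and in \S\ref{sec:id} we identify the pieces. The last two sections treat the uncertainty principle and the dyadic polynomial filters.

\subsection*{Notation and standing assumptions}
We fix a $d\times d$ integer matrix $A$ whose eigenvalues have modulus greater than $1$, and put $B=A^t$ and $N=|\det A|$. We identify functions and measures on $\T^d=\R^d/\Z^d$ with periodic ones on $\R^d$. We write $Q=[0,1)^d$, $e(s)=e^{2\pi is}$, $e_k(\xi)=e(k\cdot\xi)$ and $(\tau_tf)(\xi)=f(\xi+t)$.

Throughout, $m=\sum c_ke_k$ is a continuous function on $\T^d$ such that $\sum_{B\zeta=\xi}|m(\zeta)|^2=N$ for all $\xi$, and whose modulus of continuity $\omega$ satisfies $\int_0^1\omega(s)s^{-1}\,ds<\infty$. We call $m$ a \emph{Dini filter}. Since $\|B^{-n}\|$ decays geometrically,
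\[
\Omega(t):=\sum_{n\geq1}\|\tau_{B^{-n}t}m-m\|_\infty
\]
is finite and tends to $0$ as $t\to0$. We put $m_j=\prod_{n=0}^{j-1}m\circ B^n$ and $g=|m|^2/N$, and define the transfer operator by $(Rf)(\xi)=\sum_{B\zeta=\xi}g(\zeta)f(\zeta)$. A \emph{$g$-measure} is a probability measure $\mu$ on $\T^d$ such that $\int Rf\,d\mu=\int f\,d\mu$ for $f\in C(\T^d)$. The $g$-measures are $B$-invariant, and the extreme ones are ergodic. An \emph{extreme cycle} is a periodic orbit of $B$ on which $g=1$; the uniform measure on such an orbit is an extreme $g$-measure.

The operator $S:f\mapsto m\,(f\circ B)$ is an isometry on $L^2(\T^d)$, and multiplication operators satisfy $S^*fS=Rf$. As in \cite[\S1]{blprr}, the direct limit $H_\infty$ comes with isometries $U_j:L^2(\T^d)\to H_\infty$ whose ranges have dense union, a unitary $D$, and a unitary representation $\lambda$ of $\Z^d$, such that
\[
U_{j+1}S=U_j,\quad DU_j=U_jS,\quad \lambda_kU_jf=U_j(e_{A^jk}f),\quad D\lambda_kD^{-1}=\lambda_{Ak}.
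\]
Thus $U_j=D^{-j}U_0$. The vector $\phi:=U_01$ has orthonormal translates, and $D\phi=U_0m=\sum c_k\lambda_k\phi$.

\section{Scaling functions in weighted spaces}\label{sec:weighted}

Suppose that $\sigma$ is a $\sigma$-finite periodic Borel measure on $\R^d$ whose null sets are preserved by $A$ and $A^{-1}$. Then there is a periodic function $J>0$ such that $\sigma(AF)=\int_FJ\,d\sigma$. A \emph{weight} is a periodic Borel function $w=J^{1/2}u$, where $u$ takes values in the unitary $r\times r$ matrices. The formulas
\begin{equation}\label{ops}
(\lambda_kv)(x)=v(x-k),\qquad (D^{-1}v)(x)=w(x)v(Ax)
\end{equation}
define unitaries on $L^2(\R^d,\sigma;\C^r)$ such that $D\lambda_kD^{-1}=\lambda_{Ak}$, and we call the result a \emph{weighted space}. The classical example has $\sigma$ equal to Lebesgue measure, $r=1$ and $w=N^{1/2}$.

A \emph{scaling function for $m$} in a direct sum of weighted spaces is an element $\phi$ whose translates $\lambda_k\phi$ are orthonormal, for which the $D^{-j}\lambda_k\phi$ span a dense subspace, and which satisfies
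\begin{equation}\label{scaling}
\phi(x)=w(x)\sum_kc_k\phi(Ax-k)
\end{equation}
in each summand. We say that $\phi$ is \emph{regular} if its Zak transform
\[
Z(\xi,x):=\sum_ke(k\cdot\xi)\phi(x+k)
\]
has a version for which $\xi\mapsto Z(\xi):=Z(\xi,\cdot)|_Q$ is continuous in the $L^2$-norm. This holds whenever $\sum_k\|\chi_{Q+k}\phi\|<\infty$, and in particular when $\phi$ has compact support.

Let $\nu$ be an $A$-invariant probability measure on $\T^d$, viewed as a periodic measure on $\R^d$. An \emph{inflation} of $\nu$ is a $\sigma$-finite periodic measure whose null sets are the sets $F$ such that $\nu(A^jF)=0$ for all $j\geq0$. One example is $F\mapsto\sum_j(2N)^{-j}\nu(A^jF)$.

\begin{theorem}\label{main}
Suppose that $m$ is a Dini filter. Then there are only finitely many extreme $g$-measures $\mu_1,\dots,\mu_p$. Each $\mu_i$ determines an ergodic $A$-invariant probability measure $\nu_i$ on $\T^d$ and a positive integer $r_i$ such that the following hold.
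\begin{itemize}
\item[(a)] There are inflations $\sigma_i$ of $\nu_i$ and weights $w_i$ such that
\[
\CL:=\bigoplus_{i=1}^pL^2(\R^d,\sigma_i;\C^{r_i})
\]
contains a regular scaling function $\phi$ for $m$. The system $(\CL,D,\lambda,\phi)$ is isomorphic to $(H_\infty,D,\lambda,U_01)$.
\item[(b)] If $m$ is a trigonometric polynomial, then $\phi$ is supported in the compact set $\{\sum_{n\geq1}A^{-n}k_n:c_{k_n}\neq0\text{ for all }n\}$.
\item[(c)] If $\phi'$ is a regular scaling function for $m$ in any direct sum $\CL'$ of weighted spaces, then there is a unitary of $\CL$ onto $\CL'$ which takes $\phi$ to $\phi'$, and which intertwines the dilations, the translations, and multiplication by each bounded Borel function on $\R^d$.
\end{itemize}
\end{theorem}

The proof occupies the next three sections. Since $\CL$ is the direct limit, the results of \cite{blprr} apply to it.

\begin{cor}\label{wavelets}
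Suppose that $|m|$ is not constant. Then the spaces $V_j=\clsp\{D^{-j}\lambda_k\phi:k\in\Z^d\}$ form a multiresolution analysis of $\CL$. If $m,f_1,\dots,f_{N-1}$ is a filter bank and $\psi_a=D^{-1}\sum_k\hat f_a(k)\lambda_k\phi$, then
\[
\{D^j\lambda_k\psi_a:j\in\Z,\ k\in\Z^d,\ 1\leq a<N\}
\]
is an orthonormal basis for $\CL$.
\end{cor}

\begin{proof}
By \cite[Theorem~3.1]{blprr}, $S$ is a pure isometry when $|m|$ is not constant. For a pure isometry the corresponding assertions about $H_\infty$ are in \cite[\S1 and Proposition~2.2]{blprr}.
\end{proof}

When $m^{-1}(0)$ is null, Theorem~\ref{main} and \cite[Theorem~6.4]{blprr} together give a unitary from $\CL$ onto the $L^2$-space of the solenoid. This extends Dutkay's Fourier transform for the Cantor set \cite{dut} to all such filters.

\section{Position in the direct limit}\label{sec:position}

In a weighted space, the operators $W_t$ of multiplication by $e(t\cdot x)$ satisfy
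\begin{equation}\label{cov}
W_t\lambda_k=e(t\cdot k)\lambda_kW_t,\qquad DW_tD^{-1}=W_{B^{-1}t}.
\end{equation}
A \emph{position} on $H_\infty$ is a strongly continuous unitary representation $W$ of $\R^d$ which satisfies \eqref{cov}. (For $A=2$, such systems are representations of the crossed product of $C_0(\R)$ studied in \cite{ll}.) We say that $W$ is \emph{regular} if
\[
\delta(t):=\|W_tU_0-U_0\tau_t\|\to0\quad\text{as }t\to0.
\]
We expect the basis vector $U_je_k=D^{-j}\lambda_k\phi$ to be located near $A^{-j}k$. Since $\tau_{B^{-j}t}e_k=e(t\cdot A^{-j}k)e_k$, this suggests how to define $W$.

\begin{prop}\label{position}
There is exactly one regular position on $H_\infty$. It is the strong limit of the operators $W^{(j)}_t:=U_j\tau_{B^{-j}t}U_j^*$.
\end{prop}

\begin{proof}
With $s=B^{-n-1}t$, we have
\[
\big((\tau_sS-S\tau_{Bs})f\big)(\xi)=\big(m(\xi+s)-m(\xi)\big)f(B\xi+Bs).
\]
Since $B$ preserves Haar measure, it follows that
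\[
\|(W_t^{(n+1)}-W_t^{(n)})U_n\|=\|\tau_sS-S\tau_{Bs}\|\leq\|\tau_{B^{-n-1}t}m-m\|_\infty.
\]
These bounds are summable, and the ranges of the $U_n$ increase to a dense subspace. So the contractions $W_t^{(n)}$ converge strongly to an operator $W_t$, and
\begin{equation}\label{estimate}
\|W_tU_j-U_j\tau_{B^{-j}t}\|\leq\Omega(B^{-j}t).
\end{equation}
The identities $W_s^{(n)}W_t^{(n)}=W_{s+t}^{(n)}$ pass to the limit, and $W_0=1$. Thus $W$ is a group of contractions, and hence of unitaries. By \eqref{estimate} it is strongly continuous and $\delta(t)\leq\Omega(t)$. The relations \eqref{cov} follow from $W_t^{(n)}\lambda_k=e(t\cdot k)\lambda_kW_t^{(n)}$ and $DW_t^{(n)}D^{-1}=W^{(n-1)}_{B^{-1}t}$.

For any regular position $W$, \eqref{cov} gives $W_tU_j=D^{-j}W_{B^{-j}t}U_0$, and so
\begin{equation}\label{scaled}
\|W_tU_j-U_j\tau_{B^{-j}t}\|=\delta(B^{-j}t)\to0\quad\text{as }j\to\infty.
\end{equation}
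Hence $W_t$ is the strong limit of the $W_t^{(j)}$.
\end{proof}

A position turns $H_\infty$ into a space of sections over $\R^d$. Write $W_t=\int e(t\cdot x)\,dE(x)$. Then \eqref{cov} says that $\lambda_kE(F)\lambda_k^*=E(F+k)$ and $DE(F)D^{-1}=E(AF)$. So $H_\infty=\bigoplus_k\lambda_k\CK$, where $\CK=E(Q)H_\infty$. Spectral multiplicity theory gives $\CK=\int_Q^\oplus K_x\,d\sigma(x)$, where $\sigma$ is a probability measure and each $K_x$ is either $\ell^2$ or a non-zero coordinate subspace $\C^n$ of $\ell^2$. Extending periodically, we obtain
\begin{equation}\label{dirint}
H_\infty=\int_{\R^d}^\oplus K_x\,d\sigma(x),
\end{equation}
with $\lambda$ acting by translations. By the uniqueness of direct integral decompositions \cite[Part~II, Chapter~6]{dix}, the null sets of $\sigma$ are preserved by $A^{\pm1}$, and $D^{-1}$ has the form \eqref{ops} with $w=J^{1/2}u$ for a measurable field of unitaries $u(x):K_{Ax}\to K_x$. The relation $D^{-1}\lambda_{Ak}=\lambda_kD^{-1}$ says that $w$ is periodic. On the torus we have the change of variables
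\begin{equation}\label{change}
\int_{\T^d}f(x)\,d\sigma(x)=\int_{\T^d}\sum_{Ax=y}J(x)^{-1}f(x)\,d\sigma(y).
\end{equation}

The Zak transform $\tilde v(\xi,x)=\sum_ke(k\cdot\xi)v(x+k)$ satisfies
\begin{equation}\label{quasi}
\tilde v(\xi,x+l)=e(-l\cdot\xi)\tilde v(\xi,x)\quad\text{for }l\in\Z^d.
\end{equation}
Restricting to $x\in Q$ gives a unitary of $H_\infty$ onto $L^2(\T^d;\CK)$. It takes $U_0f$ to $fZ$, where $Z=\tilde\phi$.

\begin{lemma}\label{zak}
A position is regular if and only if $Z:\T^d\to\CK$ has a continuous version. If so, then for every $\xi$ we have $\|Z(\xi)\|=1$ and
\begin{equation}\label{zakscaling}
Z(\xi,x)=N^{-1}w(x)\sum_{B\zeta=\xi}m(\zeta)Z(\zeta,Ax)\quad\text{for $\sigma$-almost all $x$.}
\end{equation}
\end{lemma}

\begin{proof}
The Zak transform of $W_tv$ is $\xi\mapsto W_t\tilde v(\xi+t)$. So that of $(W_tU_0-U_0\tau_t)f$ is $f(\xi+t)\big(W_tZ(\xi+t)-Z(\xi)\big)$. Hence the function $Z'(\xi):=W_\xi Z(\xi)$ on $\R^d$ satisfies $\|\tau_tZ'-Z'\|_\infty=\delta(t)$. If $\delta(t)\to0$, then the mollifications of $Z'$ converge uniformly, so $Z'$ and $Z$ have continuous versions. Conversely, if $Z$ is continuous, then $W_t\to1$ uniformly on its compact range, and $\delta(t)\to0$.

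Since $U_0$ is isometric, $\|Z(\xi)\|=1$. The sum $\sum_{B\zeta=\xi}e(l\cdot\zeta)$ equals $Ne(k\cdot\xi)$ if $l=Ak$, and vanishes if $l\notin A\Z^d$. Therefore the Zak transform of $D^{-1}v$ is $N^{-1}w(x)\sum_{B\zeta=\xi}\tilde v(\zeta,Ax)$. Taking $v=U_0m$ gives \eqref{zakscaling} for almost all $\xi$. Both sides are continuous in $\xi$ for the $L^2$-norm on bounded sets, so it holds for all $\xi$.
\end{proof}

\begin{remark}\label{sharp}
The Dini condition is sharp. Take $A=2$, let $\omega$ be an increasing subadditive modulus of continuity with $\int_0^1\omega(s)s^{-1}\,ds=\infty$, and put
\[
m(\xi)=2^{-1/2}(1+e(\xi))\exp\big(i\omega(\operatorname{dist}(\xi,\Z))\big).
\]
This filter has modulus of continuity $O(\omega)$. Suppose that its direct limit has a regular position. By \eqref{scaled}, $\|\tau_{2^{-j}t}S^j-S^j\tau_t\|\leq\delta(2^{-j}t)+\delta(t)<1$ for some small $t>0$ and all $j$. The square of this norm is
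\[
\sup_\xi\,2^{-j}\sum_{2^j\zeta=\xi}|m_j(\zeta+2^{-j}t)-m_j(\zeta)|^2\geq\Big|\prod_{n=1}^j2^{-1/2}m(2^{-n}t)-1\Big|^2,
\]
where we have kept only the term $\zeta=0$. The argument of the product tends to infinity in steps which tend to $0$, so the product sometimes has negative real part. This is a contradiction. In view of Lemma~\ref{zak}, $m$ has no regular scaling function in any sum of weighted spaces.
\end{remark}

\section{Decomposing the direct limit}\label{sec:decomp}

From now on $W$ is the regular position, and we use the model \eqref{dirint}. So far the fibres $K_x$ could be infinite-dimensional, and $\sigma$ need not be related to any invariant measure.

Let $M$ be the commutant of $\{\lambda_k,W_t\}$. It consists of the bounded periodic measurable fields of operators $X(x)$ on $K_x$. The formula $\theta(X)=D^{-1}XD$ defines an endomorphism of $M$, and
\begin{equation}\label{theta}
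\theta(X)(x)=u(x)X(Ax)u(x)^*.
\end{equation}
Its fixed-point algebra $M^\theta$ is the commutant of $\{\lambda_k,W_t,D\}$. For $X\in M$, the operator $U_0^*XU_0$ is multiplication by the continuous function
\[
s_X(\xi):=(XZ(\xi)\,|\,Z(\xi)).
\]
Since $DU_0=U_0S$, we have
\begin{equation}\label{symbol}
s_{\theta(X)}=Rs_X.
\end{equation}

\begin{prop}\label{decomp}
\textnormal{(a)} There is a finite bound on the number of mutually orthogonal non-zero projections in $\bigcap_j\theta^j(M)$.

\textnormal{(b)} The algebra $M^\theta$ is spanned by mutually orthogonal non-zero projections $P_1,\dots,P_p$ with sum $1$.

\textnormal{(c)} For each $i$ there is exactly one $g$-measure $\mu_i$ such that $\int s_{P_i}\,d\mu_i=1$, and $\mu_1,\dots,\mu_p$ are the extreme $g$-measures.
\end{prop}

\begin{proof}
If $X=\theta^j(X_j)$ for every $j$, then $U_j^*XU_j$ is multiplication by $s_{X_j}$, and so
\begin{equation}\label{norms}
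\|s_{X_j}\|_\infty\to\|X\|.
\end{equation}
Apply this to mutually orthogonal non-zero projections $X^1,\dots,X^n$ in $\bigcap_j\theta^j(M)$. For large $j$ there are points $\xi_a$ with $s_{X_j^a}(\xi_a)>2/3$. The functions $s_{X_j^a}$ are non-negative and have sum at most $1$, so $s_{X_j^a}(\xi_b)<1/3$ for $b\neq a$. Hence $\|Z(\xi_a)-Z(\xi_b)\|>1/6$. Since $Z(\T^d)$ is compact, $n$ is bounded, and (a) holds.

Choose a family $\{P_i\}$ of mutually orthogonal non-zero projections in $M^\theta$ which has maximal size. The $P_i$ are minimal and have sum $1$. Write $s_i=s_{P_i}$. If $X\in P_iM^\theta P_k$ with $i\neq k$, then $|s_X|\leq\|X\|(s_is_k)^{1/2}\leq\|X\|/2$. But \eqref{norms} gives $\|s_X\|_\infty=\|X\|$, so $X=0$. This proves (b).

For (c), we first show that every continuous $f$ with $Rf=f$ is a linear combination of the $s_i$. Since $S^*fS=f$, there is a bounded operator $X$ such that $(XU_ja\,|\,U_jb)=(fa\,|\,b)$ for all $j$. This form is invariant under $\lambda$ and $D$, so $X$ commutes with them. For $v,v'$ in the range of $U_j$ and $n\geq j$,
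\[
\big|(XW_t^{(n)}v\,|\,W_t^{(n)}v')-(Xv\,|\,v')\big|\leq\|\tau_{B^{-n}t}f-f\|_\infty\|v\|\,\|v'\|\to0.
\]
So $X$ commutes with $W$ too. Thus $X\in M^\theta$, and $f=s_X$ has the required form.

Next, let $f\in C(\T^d)$. We have $R^nf(\xi)=\sum g(\zeta_1)\cdots g(\zeta_n)f(\zeta_n)$, where the sum is over the paths with $B\zeta_1=\xi$ and $B\zeta_{k+1}=\zeta_k$. The paths for $\xi+t$ are $(\zeta_k+B^{-k}t)$. Changing one factor at a time, and using $R1=1$ and $|m|\leq N^{1/2}$, gives
\[
\|\tau_tR^nf-R^nf\|_\infty\leq2N^{1/2}\Omega(t)\|f\|_\infty+\|\tau_{B^{-n}t}f-f\|_\infty.
\]
So $\{R^nf\}$ is equicontinuous, and a subsequence of its Ces\`aro means converges uniformly to a fixed point of $R$. This fixed point has the same integral as $f$ for every $g$-measure. Hence a $g$-measure $\mu$ is determined by the numbers $\int s_i\,d\mu$.

Finally, by \eqref{norms} there is a point $\xi_i$ with $s_i(\xi_i)=1$. Let $\mu_i$ be a weak$^*$ limit point of the Ces\`aro means of the functionals $f\mapsto R^nf(\xi_i)$. It is a $g$-measure with $\int s_k\,d\mu_i=\delta_{i,k}$. Every $g$-measure $\mu$ therefore equals $\sum_i(\int s_i\,d\mu)\mu_i$, and (c) follows.
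\end{proof}

\section{Identifying the summands}\label{sec:id}

The measure $\mu_i$ may well be singular, but because $Z$ is continuous we can still integrate against it. Write $v\otimes\bar v$ for the operator $v'\mapsto(v'\,|\,v)v$, fix $i$, and define
\begin{equation}\label{defG}
G(x)=\int Z(\xi,x)\otimes\overline{Z(\xi,x)}\,d\mu_i(\xi),\qquad \gamma=\tr G,\qquad d\nu_i=\gamma\,d\sigma.
\end{equation}
Here and below we use a jointly Borel version of $Z$ which represents $Z(\xi)$ for every $\xi$. By \eqref{quasi}, $G$ is a periodic field of positive trace-class operators, and $\nu_i$ is a probability measure on $\T^d$. Let $\CB$ denote the Borel $\sigma$-algebra of $\T^d$.

\begin{prop}\label{summand}
The measure $\nu_i$ is $A$-invariant and ergodic, and the tail $\sigma$-algebra $\bigcap_jA^{-j}\CB$ is finite modulo $\nu_i$. Let $\Sigma=\{x\in\T^d:\gamma(x)>0\}$ and $\Sigma_\infty=\bigcup_{j\geq0}A^{-j}\Sigma$. There is a positive integer $r_i$ such that, almost everywhere, $P_i(x)$ has rank $r_i$ on $\Sigma_\infty$ and vanishes off $\Sigma_\infty$, and
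\begin{equation}\label{Gscalar}
G(x)=r_i^{-1}\gamma(x)P_i(x).
\end{equation}
\end{prop}

\begin{proof}
For $X\in M$ we have $\int\tr(XG)\,d\sigma=\int s_X\,d\mu_i$. By \eqref{symbol}, this is unchanged when $X$ is replaced by $\theta(X)$. Using \eqref{theta} and \eqref{change}, we deduce that
\begin{equation}\label{Ginv}
G(y)=\sum_{Ax=y}J(x)^{-1}u(x)^*G(x)u(x)\quad\text{for $\sigma$-almost all $y$.}
\end{equation}
Taking traces gives $\gamma(y)=\sum_{Ax=y}J(x)^{-1}\gamma(x)$. This has three consequences: $\nu_i$ is invariant; $\Sigma\subset A^{-1}\Sigma$ up to a null set; and under $\nu_i$ the conditional probability of $x$ given $Ax=y$ is $J(x)^{-1}\gamma(x)/\gamma(y)$.

Define $X_0\in M$ to be $G/\gamma$ on $\Sigma$ and $0$ elsewhere. Then \eqref{Ginv} says that $X_0\circ A$ is the conditional expectation of $u^*X_0u$ given $A^{-1}\CB$, in the space of Hilbert--Schmidt fields which are square-integrable for $\nu_i$. These two fields have the same norm, because $u$ is unitary and $\nu_i$ is invariant. A conditional expectation is an orthogonal projection, so they are equal. In other words, $\theta(X_0)=X_0$ on $\Sigma$.

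It follows that $0\leq X_0\leq\theta(X_0)\leq1$. So $\theta^j(X_0)$ increases strongly to an operator $X\in M^\theta$. Since $\tr\theta^j(X_0)(x)=\chi_\Sigma(A^jx)$, monotone convergence gives $\tr X(x)=\chi_{\Sigma_\infty}(x)$. In particular, $X=X_0$ on $\Sigma$.

Since $\int s_{P_i}\,d\mu_i=1$, we have $P_iZ(\xi)=Z(\xi)$ for $\mu_i$-almost all $\xi$. Thus $X_0=P_iX_0P_i$, and hence $X=P_iXP_i$. By Proposition~\ref{decomp}(b), $X=cP_i$ for some $c>0$. So $\tr P_i(x)=c^{-1}\chi_{\Sigma_\infty}(x)$. This proves the assertion about ranks, with $r_i=c^{-1}$, and also \eqref{Gscalar}.

If $F\in\bigcap_jA^{-j}\CB$, then multiplication by $\chi_F$ is a projection in $\bigcap_j\theta^j(M)$, and it is non-zero when $\nu_i(F)>0$. So the tail is finite by Proposition~\ref{decomp}(a). If $F=A^{-1}F$, then $\chi_F$ belongs to $M^\theta$, and is a sum of some of the $P_k$. Then $\nu_i(F)=\int s_{\chi_F}\,d\mu_i$ is $0$ or $1$, and $\nu_i$ is ergodic.
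\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\mu_i$ from Proposition~\ref{decomp}, and $\nu_i$, $r_i$, $\Sigma$ and $\Sigma_\infty$ from Proposition~\ref{summand}. Let $\sigma_i$ be the restriction of $\sigma$ to the periodic set $\Sigma_\infty$. A set $F\subset\R^d$ is $\sigma_i$-null if and only if $\sigma(A^jF\cap\Sigma)=0$ for all $j\geq0$, so $\sigma_i$ is an inflation of $\nu_i$. A periodic measurable choice of orthonormal bases for the spaces $P_i(x)K_x$ identifies $P_iH_\infty$ with $L^2(\R^d,\sigma_i;\C^{r_i})$. Since $\theta(P_i)=P_i$, the field $w$ restricts to a weight $w_i$ for this space. The vector $U_01$ becomes a scaling function, which is regular by Lemma~\ref{zak}. This proves (a).

For (b), note that $\phi=U_jm_j$. So Proposition~\ref{position} gives
\[
\int e(t\cdot x)|\phi(x)|^2\,d\sigma(x)=(W_t\phi\,|\,\phi)=\lim_{j\to\infty}\sum_k|\widehat{m_j}(k)|^2e(t\cdot A^{-j}k).
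\]
By L\'evy's continuity theorem, $|\phi|^2\,d\sigma$ is the weak limit of the probability measures $\sum_k|\widehat{m_j}(k)|^2\delta_{A^{-j}k}$. These are carried by the sets $\{\sum_{n=1}^jA^{-n}k_n:c_{k_n}\neq0\}$, and (b) follows.

For (c), the map $e_k\mapsto\lambda_k\phi'$ extends to an isometry of $L^2(\T^d)$ into $\CL'$ which intertwines $S$ with $D$, and multiplication by $e_k$ with $\lambda_k$. By the universal property of the direct limit \cite[Theorem~4.1]{blprr}, it induces a unitary of $H_\infty$ onto $\CL'$ which preserves $D$ and $\lambda$ and takes $U_01$ to $\phi'$. Multiplication by $e(t\cdot x)$ on $\CL'$ pulls back to a position on $H_\infty$. This position is regular by Lemma~\ref{zak}, and so equals $W$ by Proposition~\ref{position}. The unitary therefore intertwines the spectral measures, and (c) follows.
\end{proof}

\begin{example}[Low-pass filters]
Suppose that $m(0)=N^{1/2}$. Then $\delta_0$ is an extreme $g$-measure, say $\mu_1$. The operators $G(x)$ have rank at most one, so $r_1=1$. Since $m$ vanishes at the non-zero points of $\ker B$, equation \eqref{zakscaling} gives
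\[
Z(0,x)=N^{-1/2}w(x)Z(0,Ax).
\]
So $\Sigma=\Sigma_\infty$, and division by the periodic function $Z(0,\cdot)$ carries the first summand onto $L^2(\R^d,\nu_1)$ with the constant weight $N^{1/2}$. Then $\nu_1(AF)=N\nu_1(F)$, so $\nu_1$ is invariant under the dense group $\bigcup_jA^{-j}\Z^d$, and is Lebesgue measure. When $\delta_0$ is the only $g$-measure, we recover Mallat's theorem.
\end{example}

\begin{example}[The Cantor set]
Let $A=3$ and $m=2^{-1/2}(1+e_2)$. The measure used in \cite{dj} and \cite[\S5]{blprr} is an inflation of Cantor measure, and their dilation has the constant weight $2^{1/2}$. The characteristic function of the Cantor set is a regular scaling function, so by Theorem~\ref{main}(c) their space is $\CL$.
\end{example}

\section{An uncertainty principle}\label{sec:uncertainty}

We write $h(\mu_i)$ and $h(\nu_i)$ for the entropies with respect to $B$ and $A$, and $\Ent$ for Shannon entropy. We use three standard facts about expanding maps (see \cite{pu}, for example). If $x$ has an $A$-invariant law $\nu$, then $\Ent(x\,|\,A^jx)=jh(\nu)$. We always have $h(\nu)\leq\log N$, with equality only for Haar measure. When $d=1$ and $\nu$ is ergodic, its Hausdorff dimension is $\dim\nu=h(\nu)/\log N$.

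\begin{theorem}\label{uncertainty}
For every Dini filter and every $i$,
\begin{equation}\label{up}
h(\mu_i)+h(\nu_i)\geq\log N.
\end{equation}
If equality holds, then $\nu_i$ is a finite convex combination of Haar measures on cosets of closed subgroups of $\T^d$. When $d=1$, equality holds if and only if $\mu_i$ or $\nu_i$ is carried by a periodic orbit, and the other is then Lebesgue measure.
\end{theorem}

We need Hirschman's inequality for a finite abelian group, together with its equality case \cite{op}. If $a$ is a unit vector in $\ell^2$ of such a group $\Lambda$, and $\hat a$ is its unitary Fourier transform, then
\begin{equation}\label{hirschman}
\Ent(|a|^2)+\Ent(|\hat a|^2)\geq\log|\Lambda|.
\end{equation}
If equality holds, then $|a|^2$ is the uniform distribution on a coset of a subgroup. The point of the proof is that \eqref{zakscaling} is a finite Fourier transform.

\begin{proof}
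We drop the subscript $i$. Let $\xi\in\T^d$ and $y\in Q$. The preimages of $y$ in $\T^d$ are the points $x_l=A^{-1}(y+l)$, where $l$ runs through representatives for $\Z^d/A\Z^d$. Define vectors in $K_y\subset\ell^2$ by
\[
a_l=w(x_l)^{-1}Z(\xi,x_l),\qquad b_\zeta=N^{-1/2}m(\zeta)Z(\zeta,y)\quad\text{for }B\zeta=\xi.
\]
By \eqref{zakscaling} and \eqref{quasi}, for $(\mu\times\sigma)$-almost all $(\xi,y)$ we have
\[
a_l=N^{-1/2}\sum_{B\zeta=\xi}e(-l\cdot\zeta)b_\zeta.
\]
The points $\zeta$ form a coset of $\ker B$, which is the dual of $\Z^d/A\Z^d$. So for each $n$, the $n$th coordinates $(a_l^n)_l$ and $(b_\zeta^n)_\zeta$ are, up to unimodular factors, Fourier transforms of one another. Let $q(\xi,y,n)$ be their common squared norm.

Since $\|Z(\zeta)\|=1$, the function $q$ is a probability density for the product of $\mu$, $\sigma$ and counting measure. Choose $(\xi,y,n)$ at random with this density. Given $(\xi,y,n)$, choose $x=x_l$ with probability $|a_l^n|^2/q$, and choose $\zeta$ with probability $|b_\zeta^n|^2/q$. Then $Ax=y$ and $B\zeta=\xi$.

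We have $|a_l|^2=J(x_l)^{-1}|Z(\xi,x_l)|^2$, so \eqref{change} and \eqref{defG} show that $x$ has law $\nu$. We also have $\int|b_\zeta|^2\,d\sigma(y)=g(\zeta)$, so the expectation of $f(\zeta)$ is $\int Rf\,d\mu$, and $\zeta$ has law $\mu$. Conditioning decreases entropy, and so \eqref{hirschman} gives
\begin{align*}
h(\nu)+h(\mu)&=\Ent(x\,|\,y)+\Ent(\zeta\,|\,\xi)\\
&\geq\Ent(x\,|\,\xi,y,n)+\Ent(\zeta\,|\,\xi,y,n)\geq\log N.
\end{align*}

Suppose that equality holds. Then the conditional law of $x$ given $y$ almost surely equals its conditional law given $(\xi,y,n)$, and the latter is uniform on a coset of a subgroup of $\ker A$. Iterating \eqref{zakscaling} gives the same identity for $A^j$, $m_j$ and the weight of $D^{-j}$. So the argument applies to $A^j$, with all entropies multiplied by $j$. Thus for every $j$, the conditional law of $x$ given $A^jx$ is almost surely uniform on a coset of a finite subgroup of $\T^d$.

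The mean of a character over such a coset has modulus $0$ or $1$. Hence
\[
|\mathbb E_\nu(e_k\,|\,A^{-j}\CB)|\in\{0,1\}\quad\text{almost surely, for all $k$ and $j$.}
\]
By the reverse martingale theorem, the same holds for the conditional expectation given the tail. By Proposition~\ref{summand} the tail has finitely many atoms. Let $\eta$ be the normalized restriction of $\nu$ to one of them, so that $|\hat\eta(k)|\in\{0,1\}$ for all $k$. The set $\Lambda=\{k:|\hat\eta(k)|=1\}$ is the group of those $k$ for which $e_k$ is constant on $\supp\eta$. So a translate of $\eta$ has Fourier transform $\chi_\Lambda$, and $\eta$ is Haar measure on a coset of $\Lambda^\perp$.

Now let $d=1$, and keep the assumption of equality. Each $\eta$ is either Lebesgue measure or finitely supported. Since $\nu$ is ergodic, either it is carried by a periodic orbit or it is Lebesgue measure. In the second case $0=h(\mu)=-\int\log g\,d\mu$, so $g=1$ on $F=\supp\mu$. Since $BF=F$, each point of $F$ has exactly one preimage at which $g>0$, and this preimage lies in $F$. By the uniform continuity of $g$, the inverse of $B|_F$ divides all sufficiently small distances by $N$. Iterating it, we cover $F$ by a fixed number of arbitrarily small sets. So $F$ is finite, and the ergodic measure $\mu$ is carried by a periodic orbit.

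Conversely, if one of the two measures has entropy $0$, then by \eqref{up} the other has entropy $\log N$. It is then Lebesgue measure, and equality holds.
\end{proof}

\begin{cor}\label{dimension}
Suppose that $d=1$ and $|m|$ is not constant. Then each $\nu_i$ is non-atomic, and
\[
\dim\nu_i\geq1-\dim\mu_i>0.
\]
The first inequality is an equality if and only if $\mu_i$ is carried by an extreme cycle.
\end{cor}

\begin{proof}
Lebesgue measure is a $g$-measure only when $g=1/N$. So $h(\mu_i)<\log N$, and \eqref{up} gives $h(\nu_i)>0$. An ergodic measure of positive entropy has no atoms. A periodic orbit which carries a $g$-measure is an extreme cycle, so the rest follows from Theorem~\ref{uncertainty}.
\end{proof}

\section{When the measure is singular}\label{sec:dyadic}

In this section $d=1$, $A=2$, and $m$ is a trigonometric polynomial which is not a monomial. Multiplying $m$ by a character only translates $\phi$, so we assume that
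\[
m=\sum_{k=0}^Lc_ke_k,\qquad L\geq1,\quad c_0c_L\neq0.
\]
Then $|m|$ is not constant, and the filter equation implies that $L$ is odd and $\sum|c_k|^2=1$.

\begin{theorem}\label{dyadic}
\textnormal{(a)} If $m$ has an extreme cycle, then every $\nu_i$ is Lebesgue measure.

\textnormal{(b)} If $m$ has no extreme cycle and $|c_0|=|c_L|=2^{-1/2}$, so that $m$ is a binomial, then $p=1$, $\nu_1$ is Lebesgue measure and $r_1=L$.

\textnormal{(c)} In all other cases $p=r_1=1$, and $\nu=\nu_1$ is a singular non-atomic measure of full support such that
\[
0<1-\dim\mu_1<\dim\nu<1.
\]
We can take $\CL=L^2(\R,\nu)$. The functions $\phi$ and
\[
\psi(x)=w(x)\sum_{k=0}^L(-1)^k\overline{c_{L-k}}\,\phi(2x-k)
\]
are then bounded and supported in $[0,L]$, and $\{D^j\lambda_k\psi:j,k\in\Z\}$ is an orthonormal basis for $L^2(\R,\nu)$.
\end{theorem}

Case (a) is the situation of \cite{bdp}. To separate it from the others we use a known dichotomy (compare \cite{cr,dj}).

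\begin{lemma}\label{cycles}
If $m$ has an extreme cycle, then every $\mu_i$ is carried by one. Otherwise $p=1$ and $\mu_1$ has full support.
\end{lemma}

\begin{proof}
We have $\mu_i\{\zeta\}=g(\zeta)\mu_i\{2\zeta\}$. So the forward orbit of an atom is finite and ends in an extreme cycle. By ergodicity, $\mu_i$ is then carried by that cycle.

If $\mu_i$ has no atoms, then its support $F$ has no isolated points. Since $g$ has finitely many zeros, $F$ contains both preimages of all but finitely many of its points. As $F$ is closed, it contains both preimages of every one of its points, and so $F=\T$. Since $s_{P_i}=1$ on $F$, we get $s_{P_k}=0$ for $k\neq i$, and \eqref{norms} gives $p=1$. In particular, there is then no extreme cycle.
\end{proof}

For the next two lemmas, suppose that $m$ has no extreme cycle, and drop the subscript $1$. In \eqref{dirint} we can take $K_x=\C^r$. By Corollary~\ref{dimension}, the inflation $\sigma$ has no atoms, and by Theorem~\ref{main}(b), $\phi$ is supported in $[0,L]$. For $x\in[0,1)$, let $\Phi(x)$ be the $r\times L$ matrix with columns $\phi(x),\dots,\phi(x+L-1)$. As in the classical case \cite{dl}, the scaling equation takes the form
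\begin{equation}\label{matrixeq}
\Phi(x)=w(x)\Phi(y)T_\epsilon\quad\text{for }x=\tfrac12(y+\epsilon),\ y\in[0,1),\ \epsilon\in\{0,1\},
\end{equation}
where $(T_\epsilon)_{l,k}=c_{2k+\epsilon-l}$ for $0\leq l,k<L$. Hence the matrix-valued measure $\kappa(F)=\int_F\Phi^*\Phi\,d\sigma$ satisfies
\begin{equation}\label{kappa}
\kappa\big(\tfrac12(F+\epsilon)\big)=T_\epsilon^*\kappa(F)T_\epsilon.
\end{equation}
Put $\Gamma=\kappa([0,1))$ and $I_{j,n}=2^{-j}[n,n+1)$. If $n=\sum_{i=1}^j\epsilon_i2^{j-i}$, then
\begin{equation}\label{cylinder}
\kappa(I_{j,n})=T^*\Gamma T,\quad\text{where }T=T_{\epsilon_j}\cdots T_{\epsilon_1}.
\end{equation}
Let $\rho$ be the $L\times L$ matrix with entries $\rho_{k,l}=\int e_{k-l}\,d\mu$. It is positive definite because $\mu$ has full support. By \eqref{defG} and \eqref{Gscalar},
\begin{equation}\label{rho}
\Phi(x)\rho\Phi(x)^*=G(x)=r^{-1}\gamma(x)1_r,\qquad \nu(F)=\tr(\rho\kappa(F)).
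\end{equation}

Part (c) of the next lemma is an analogue of the local linear independence of classical scaling functions \cite{lem}.

\begin{lemma}\label{matrices}
\textnormal{(a)} The matrices $T_0$ and $T_1$ are invertible, $c_0$ is an eigenvalue of $T_0$, and $c_L$ is an eigenvalue of $T_1$.

\textnormal{(b)} The matrix $C=T_1T_0^{-1}$ satisfies $(Cv)_l=v_{l-1}$ for $l\geq1$, and $CT_1T_0-T_0T_1$ has rank at most one.

\textnormal{(c)} The matrix $\Gamma$ is positive definite.
\end{lemma}

\begin{proof}
Let $P(z)=\sum c_kz^k$ and $P^*(z)=\sum\overline{c_k}z^{-k}$. The filter equation gives $P(z)P^*(z)+P(-z)P^*(-z)=2$ for $z\neq0$, and $P(0)\neq0$. So $P(z)$ and $P(-z)$ are coprime. Suppose that a row vector $a$ satisfies $aT_\epsilon=0$, and put $a(z)=\sum_{l<L}a_lz^l$. Then $a(z)P(z)$ has no terms whose degree is congruent to $\epsilon$ modulo $2$, so $a(z)P(z)=\pm a(-z)P(-z)$. Thus $P(-z)$ divides $a(z)$, and comparing degrees gives $a=0$. The first and last standard basis vectors are eigenvectors of $T_0$ and $T_1$ respectively, with eigenvalues $c_0$ and $c_L$. This proves (a).

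For $l\geq1$, row $l$ of $T_1$ is row $l-1$ of $T_0$, which gives the formula for $C$. The $(l,k)$ entry of $T_{\epsilon_2}T_{\epsilon_1}$ is $\sum_nc_{2n+\epsilon_2-l}c_{2k+\epsilon_1-n}$. We may sum over all $n\in\Z$, since the first factor vanishes unless $0\leq n<L$. So this entry is the coefficient of $z^{4k+2\epsilon_1+\epsilon_2-l}$ in $P(z)P(z^2)$. Hence for $l\geq1$, row $l$ of $T_0T_1$ is row $l-1$ of $T_1T_0$, which is row $l$ of $CT_1T_0$. This proves (b).

By \eqref{kappa}, $\Gamma=T_0^*\Gamma T_0+T_1^*\Gamma T_1$. So $\ker\Gamma$ is invariant under $T_0$ and $T_1$, and hence under their inverses and under $C$. If it is non-zero, it contains an eigenvector of $C$. By (b) we can take this vector to be $(1,z,\dots,z^{L-1})$ with $z\neq0$. Then the locally finite sum $f(x)=\sum_{k\in\Z}z^k\phi(x+k)$ vanishes almost everywhere on $[0,1)$. Since $f(x+1)=z^{-1}f(x)$, it vanishes almost everywhere on $\R$. But the translates of $\phi$ are orthonormal, so $\int(f(x)\,|\,\phi(x))\,d\sigma(x)=1$. This contradiction proves (c).
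\end{proof}

The key step is that a scalar matrix of size at least $2$ cannot detect the rank-one error in part (b).

\begin{lemma}\label{rank}
If $r\geq2$, then $\nu$ is Lebesgue measure.
\end{lemma}

\begin{proof}
Let $\CY$ be the space of $L\times L$ matrices $Y$ such that $\Phi(y)Y\Phi(y)^*$ is a scalar matrix for almost all $y$. It contains $\rho$ by \eqref{rho}. By \eqref{matrixeq} it is invariant under the maps $Y\mapsto T_\epsilon YT_\epsilon^*$. These maps are injective, so they are bijections of $\CY$.

For $Y\in\CY$, define a complex measure on $[0,1)$ by $\nu_Y(F)=\tr(Y\kappa(F))$. These measures form a finite-dimensional space $\CV$ which contains $\nu$. Define $(\CT_\epsilon\eta)(F)=\eta(\frac12(F+\epsilon))$. By \eqref{kappa}, $\CT_\epsilon\nu_Y=\nu_{T_\epsilon YT_\epsilon^*}$. So $\CT_0$ and $\CT_1$ map $\CV$ onto itself, and are invertible on $\CV$. The operator $\CC=\CT_1\CT_0^{-1}$ satisfies $\CC\nu_Y=\nu_{CYC^*}$.

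Put $T'=CT_1T_0$ and $T''=T_0T_1$, and let $Y\in\CY$. For almost all $y$, both $\Phi(y)T'YT'^*\Phi(y)^*$ and $\Phi(y)T''YT''^*\Phi(y)^*$ are scalar. Since $T'-T''$ has rank at most one and $r\geq2$, there is a unit vector $v\in\C^r$ with $T'^*\Phi(y)^*v=T''^*\Phi(y)^*v$. Evaluating the two quadratic forms at $v$ shows that the scalars are equal. Therefore $\CC\CT_1\CT_0=\CT_0\CT_1$ on $\CV$. Substituting $\CT_1=\CC\CT_0$, we obtain the Baumslag--Solitar relation
\[
\CT_0\CC\CT_0^{-1}=\CC^2.
\]
So squaring permutes the eigenvalues of the invertible operator $\CC$. They are therefore roots of unity, and some power $\CC^q$ is unipotent. The relation also gives $\CT_{\epsilon_j}\cdots\CT_{\epsilon_1}=\CC^n\CT_0^j$ for $n=\sum\epsilon_i2^{j-i}$, and hence
\[
\nu(I_{j,n})=(\CC^n\CT_0^j\nu)([0,1))\quad\text{for }0\leq n<2^j.
\]
On each residue class modulo $q$, the right-hand side is a polynomial in $n$ of degree less than $\dim\CV$.

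For polynomials of bounded degree, the maximum of the modulus over a long arithmetic progression is at most a constant times its mean. (After rescaling, these two norms converge to the norms of $L^\infty[0,1]$ and $L^1[0,1]$ on a finite-dimensional space.) Since $\sum_n\nu(I_{j,n})=1$, we deduce that $\max_n\nu(I_{j,n})=O(2^{-j})$. So the invariant measure $\nu$ is absolutely continuous, and hence is Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyadic}]
Part (a) follows from Lemma~\ref{cycles} and Theorem~\ref{uncertainty}. So suppose that there is no extreme cycle. Then $p=1$.

Suppose that $|c_0|=|c_L|=2^{-1/2}$. Each column of the invertible matrix $T_\epsilon$ then has exactly one non-zero entry, so $2^{1/2}T_\epsilon$ is unitary. By \eqref{cylinder} and Lemma~\ref{matrices}(c), the matrices $2^j\kappa(I_{j,n})$ are bounded above and below by positive multiples of the identity. So $\kappa$ is absolutely continuous with an invertible density. It follows that $\nu$ is Lebesgue measure, and that $\Phi$ has rank $L$ on a set of positive measure. Then \eqref{rho} gives $r=L$, which proves (b).

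Conversely, suppose that $\nu$ is Lebesgue measure. Applying \eqref{cylinder} to the first and last intervals of each generation gives
\[
\tr(\rho\,T_\epsilon^{*j}\Gamma T_\epsilon^j)=2^{-j}\quad\text{for }j\geq0\text{ and }\epsilon=0,1.
\]
Since $T_\epsilon$ is invertible, the difference of the two sides satisfies a linear recurrence which can be run backwards. So the identity holds for all $j\in\Z$. As $\rho$ and $\Gamma$ are positive definite, the left-hand side is comparable to $\|T_\epsilon^j\|^2$. Thus every eigenvalue of $T_\epsilon$ has modulus $2^{-1/2}$, and Lemma~\ref{matrices}(a) gives $|c_0|=|c_L|=2^{-1/2}$.

In case (c), therefore, $\nu$ is not Lebesgue measure. Since it is ergodic, it is singular and $\dim\nu<1$. Lemma~\ref{rank} gives $r=1$. Corollary~\ref{dimension} shows that $\nu$ is non-atomic, and gives the other two inequalities. By \eqref{cylinder}, \eqref{rho} and Lemma~\ref{matrices}, every dyadic interval has positive measure.

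Because $\rho$ and $T_\epsilon\rho T_\epsilon^*$ are positive definite, \eqref{matrixeq} and \eqref{rho} show that $\gamma(x)$ is comparable to $|w(x)|^2\gamma(2x)$. Hence $\Sigma=\Sigma_\infty$ up to a null set, and $\nu$ is equivalent to $\sigma$. So we can take $\sigma=\nu$. Then $\gamma=1$, so $w$ is bounded, and $\Phi\rho\Phi^*=1$ shows that $\phi$ is bounded. The formula for $\psi$ shows that it too is bounded and supported in $[0,L]$. Since $L$ is odd, $m$ and $\sum(-1)^k\overline{c_{L-k}}e_k$ form a filter bank, and Corollary~\ref{wavelets} completes the proof.
\end{proof}

\begin{example}
If $m$ has an extreme cycle, then $P(-z)$ vanishes at a root of unity. For the Golay filter $P(z)=\frac12(1+z-z^2+z^3)$, the polynomial $2P(-z)=1-z-z^2-z^3$ is an irreducible cubic, and no cyclotomic polynomial has degree $3$. So this filter generates a bounded orthonormal wavelet, supported in $[0,3]$, for a singular measure.

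For $P(z)=2^{-1/2}(1-z^L)$ with $L$ odd, we have $g=1$ exactly where $z^L=-1$, and squaring moves every such point out of this set. So there is no extreme cycle, and $\CL=L^2(\R;\C^L)$ is a single summand. Thus the integers $r_i$ in Theorem~\ref{main} can be arbitrarily large.
\end{example}

\section*{Conclusions}

The direct limit of a Dini filter carries a canonical notion of position, and this is enough to turn it into a space of functions on $\R^d$. The low-pass condition plays no role in the existence of a scaling function. Its effect is to make the measure in the frequency domain as concentrated as possible, and the uncertainty principle then leaves only Lebesgue measure in the time domain. For dyadic polynomial filters we have decided exactly when the measure is singular, and have computed the multiplicity whenever there is no extreme cycle. For other dilations, and for filters of infinite length, we have not settled either question.

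\end{document}
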